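\documentclass[11pt,reqno]{amsproc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ob}{\overline\Omega}
\newcommand{\Rp}{R_D^\perp}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\DeclareMathOperator{\dv}{div}

\title[]{Critical data and eventual regularity for supercritical SQG in bounded domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the surface quasigeostrophic (SQG) equation with supercritical Dirichlet dissipation $\La^{2\alpha}$, $0<\alpha<\frac12$, in smooth bounded planar domains. We prove local well-posedness in the scaling critical space $D(\La^{2-2\alpha})$ and in a larger H\"older class, and global well-posedness for data that are small in $C^{1-2\alpha}$. Every Leray--Hopf solution is shown to be strong after an explicit time. Large H\"older data have global solutions when $\alpha$ is close enough to $\frac12$.
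\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega$ be a bounded domain of $\R^2$ with smooth boundary, let $\Delta$ be its Dirichlet Laplacian, and let $\La=\sqrt{-\Delta}$. We consider the dissipative SQG equation
\begin{equation}\label{SQG}
\partial_t\theta+u\cdot\nabla\theta+\kappa\La^{2\alpha}\theta=0,\qquad u=\Rp\theta:=\nabla^\perp\La^{-1}\theta,\qquad \kappa>0,
\end{equation}
in the supercritical range $0<\alpha<\frac12$. We write $\|f\|_{s,D}=\|\La^sf\|_{L^2}$. The H\"older seminorm of exponent $\gamma$ on $\Ob$ is $[f]_\gamma$, and $C_0(\Ob)$ is the space of continuous functions that vanish on $\partial\Omega$. A solution is called \emph{strong} on $[t_1,t_2]$ if it belongs to
\[
L^\infty\big([t_1,t_2];D(\La^2)\big)\cap L^2\big([t_1,t_2];D(\La^{2+\alpha})\big).
\]
It is called \emph{regular} on an interval if it is strong on each compact subinterval. Leray--Hopf solutions, which exist globally for all $L^2$ data, are defined in section \ref{pre}.

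Constantin and Nguyen \cite[Theorem 1.1]{CN} proved that a datum in $D(\La^2)$ has a unique strong solution up to the time $c\kappa/\|\theta_0\|_{2,D}^2$, and for all time if $\|\theta_0\|_{2,D}<c\kappa$. The scaling $\theta\mapsto\lambda^{2\alpha-1}\theta(\lambda x,\lambda^{2\alpha}t)$ points to the much weaker norms $\|\cdot\|_{2-2\alpha,D}$ and $[\,\cdot\,]_{1-2\alpha}$. Our main result reaches both of them.

\begin{theo}\label{main1}
Let $\alpha\in(0,\frac12)$ and $\kappa>0$. There are positive constants $\eps_0,c,C$, depending only on $\alpha$ and $\Omega$, with the following properties. Suppose that $\theta_0\in C_0(\Ob)$ satisfies, for some $M\ge0$,
\begin{equation}\label{data}
|\theta_0(x)-\theta_0(y)|\le\eps_0\kappa|x-y|^{1-2\alpha}+M|x-y|^{1-\alpha},\qquad x,y\in\Ob,
\end{equation}
and set $T=c\kappa/M^2$. If $M=0$, let $T$ be any positive number.

1. There is exactly one Leray--Hopf solution $\theta$ on $[0,T]$ with datum $\theta_0$. It belongs to $C([0,T]\times\Ob)\cap L^\infty([0,T];C^{1-2\alpha}(\Ob))$, it is regular on $(0,T]$, and
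\begin{equation}\label{smoothing}
\|\nabla\theta(t)\|_{L^\infty}+\|\nabla u(t)\|_{L^\infty}\le\frac Ct,\qquad \|\theta(t)\|_{2,D}\le C(\kappa t)^{-1/\alpha}\|\theta_0\|_{L^2}.
\end{equation}
Any Leray--Hopf solution $\tilde\theta$ with $\|\tilde\theta_0-\theta_0\|_{L^2}\le1$ obeys $\|\tilde\theta(t)-\theta(t)\|_{L^2}\le C'\|\tilde\theta_0-\theta_0\|_{L^2}^{1/2}$ on $[0,T]$, with $C'$ independent of $\tilde\theta$.

2. If $[\theta_0]_{1-2\alpha}\le\eps_0\kappa$, the solution is global and $[\theta(t)]_{1-2\alpha}\le C[\theta_0]_{1-2\alpha}$ for all $t\ge0$.

3. Every $\theta_0\in D(\La^{2-2\alpha})$ satisfies \eqref{data} for some $M$, and one can take $M=0$ if $\|\theta_0\|_{2-2\alpha,D}\le c\kappa$. If $\theta_0\in D(\La^s)$ with $s=2-2\alpha$ or $s=2$, then
\[
\theta\in C\big([0,T];D(\La^s)\big)\cap L^2\big([0,T];D(\La^{s+\alpha})\big).
\]
\end{theo}

Condition \eqref{data} holds for every $\theta_0\in C_0(\Ob)\cap C^\gamma(\Ob)$ with $\gamma>1-2\alpha$. The choice $M=[\theta_0]_{1-\alpha}$ gives the existence time of \cite{CN} with a H\"older seminorm in place of the $H^2$ norm. Part 2 applies to $c\kappa n^{2\alpha-1}\chi(x)\sin(nx_1)$, where $\chi\in C_c^\infty(\Omega)$ and $c$ is small and independent of $n$. These data are unbounded in $D(\La^{2-2\alpha})$ as $n\to\infty$.

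The second result concerns arbitrary data of finite energy.

\begin{theo}\label{main2}
Let $\alpha\in(0,\frac12)$, $\kappa>0$ and $\theta_0\in L^2(\Omega)$. Every global Leray--Hopf solution with datum $\theta_0$ is regular on $(T_*,\infty)$, where
\[
T_*=\frac C\kappa\log\Big(1+\big(\kappa^{-1}\|\theta_0\|_{L^2}\big)^{\frac\alpha{1-\alpha}}\Big),\qquad C=C(\alpha,\Omega).
\]
Moreover $\|\nabla\theta(t)\|_{L^\infty}+\|\nabla u(t)\|_{L^\infty}\le C/(t-T_*)$ for $t>T_*$.
\end{theo}

The third result carries large data global regularity into the supercritical range.

\begin{theo}\label{main3}
Let $\gamma\in(0,1)$ and $\kappa,R>0$. There is $\alpha_*=\alpha_*(\Omega,\gamma,\kappa,R)<\frac12$ such that, if $\alpha\in(\alpha_*,\frac12)$ and $\theta_0\in C_0(\Ob)$ satisfies $[\theta_0]_\gamma\le R$, then the global Leray--Hopf solution with datum $\theta_0$ is unique and is regular on $(0,\infty)$.
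\end{theo}

The number $\alpha_*$ is obtained by compactness and is not explicit. We do not prove global regularity for all data at a fixed $\alpha<\frac12$.

Without boundaries, the SQG equation has been much studied since \cite{CMT}. The critical case $\alpha=\frac12$ is globally regular \cite{CaVa,KNV,CV}. For $\alpha<\frac12$, well-posedness is known in critical Sobolev spaces \cite{Miura,Ju} and critical Besov spaces \cite{CMZ,HK}, including spaces built on $L^\infty$ \cite{WZ}. Eventual regularity is due to Silvestre \cite{Sil} for $\alpha$ near $\frac12$, and to Dabkowski \cite{Dab} and Kiselev \cite{Kis} for all $\alpha$. The results for all $\alpha$ concern solutions produced by approximations that respect the maximum principle, whereas Theorem \ref{main2} needs only the energy inequality. The periodic counterpart of Theorem \ref{main3}, for $H^2$ data, was proved by Coti Zelati and Vicol \cite{CZV}.

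The theory in bounded domains began with \cite{CI1,CI2}. Subcritical global regularity is in \cite{CN}. For $\alpha=\frac12$, Stokols and Vasseur \cite{SV} obtained H\"older bounds up to the boundary, and Constantin, Ignatova and Q.-H. Nguyen \cite{CIN} proved global regularity; see also \cite{AL} for $H^1_0$ data. For the inviscid equation in the half-plane, see \cite{JKM}. In the supercritical range we know of no improvement of \cite[Theorem 1.1]{CN} in general smooth domains, and of no earlier result there on eventual regularity.

The obstacle in a domain is that $\La^s$ commutes neither with derivatives nor with finite differences, and the commutators are singular at $\partial\Omega$. We use neither. The oscillation of $\theta$ at the scale $r$ is measured by $(1-e^{r^2\Delta})\theta$, which commutes exactly with the dissipation. The only error is then $[e^{r^2\Delta},u\cdot\nabla]\theta$, and Lemma \ref{lem:comm} estimates it, with no loss at the boundary, in both $L^\infty$ and $L^2$. The $L^\infty$ bound feeds a maximum principle and gives Theorem \ref{main1}. The $L^2$ bound shows that regularity passes from each scale to the next in a summable sequence of times, which gives Theorem \ref{main2}.

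Several ingredients are borrowed. The vanishing of $u\cdot\nabla\theta$ on $\partial\Omega$ is the key observation of \cite{CN}. Writing a transport commutator as an integral along the heat flow is a device of Ambrosio and Trevisan \cite{AT}, and our splitting into large and small scales resembles that of \cite{CET}. The maximum principle combines the moduli of continuity of \cite{KNV,Kis} with a lower bound in the spirit of \cite{CV,WZ}. Regularization from large scales to small ones is the scheme of \cite{Sil,Dab,Kis,CZV}. Control of the energy flux by low modes is familiar from the criteria surveyed in \cite{DL}.

Section \ref{pre} collects definitions and heat semigroup bounds. Sections \ref{sec:1}, \ref{sec:2} and \ref{sec:3} contain the proofs of the three theorems. Two auxiliary lemmas are proved in the appendices.

\section{Preliminaries}\label{pre}

From now on $0<\alpha\le\frac12$. Constants may depend on $\Omega$. We write $\|\cdot\|_p$ for the $L^p(\Omega)$ norm and $(\cdot,\cdot)$ for the $L^2$ product. Let $w_j$ be an orthonormal basis of Dirichlet eigenfunctions, with eigenvalues $0<\lambda_1\le\lambda_2\le\dots$. We use the embedding $D(\La^s)\subset H^s(\Omega)$ \cite[Proposition 2.1]{CN}, interpolation between the norms $\|\cdot\|_{s,D}$, and the identity $\|\Rp f\|_2=\|f\|_2$.

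A \emph{Leray--Hopf solution} on $[0,T]$ is a weakly continuous map $\theta:[0,T]\to L^2$, belonging to $L^2([0,T];D(\La^\alpha))$, such that
\begin{equation}\label{weak}
(\theta(t),w_j)=(\theta_0,w_j)+\int_0^t\big[(\theta u,\nabla w_j)-\kappa\lambda_j^\alpha(\theta,w_j)\big]ds
\end{equation}
for all $j$ and $t$, and such that
\begin{equation}\label{energy}
\|\theta(t)\|_2^2+2\kappa\int_{t'}^t\|\La^\alpha\theta\|_2^2\,ds\le\|\theta(t')\|_2^2\qquad\text{for all }t\ge t'
\end{equation}
holds for $t'=0$ and for almost every $t'$. Galerkin approximation yields global solutions of this kind for all $L^2$ data (see \cite{CI1}); inequality \eqref{energy} comes from the strong convergence of the approximations in $L^2_{t,x}$.

We call $t'$ a \emph{good time} if \eqref{energy} holds. A solution restarted at a good time is again Leray--Hopf. A strong solution satisfies \eqref{energy} with equality, and the equation shows that $\partial_t\theta\in L^2_tC(\Ob)$. If a Leray--Hopf solution is strong on $[t_1,t_2]$, then every time in $[t_1,t_2]$ is good, by continuity in $L^2$. The following comparison is proved in Appendix 2.

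\begin{lemm}\label{lem:ws}
Let $\theta$ be a strong solution on $[t_1,t_2]$. Let $\tilde\theta$ be a Leray--Hopf solution of \eqref{SQG} with an exponent $\tilde\alpha\in(0,\alpha]$, for which $t_1$ is a good time. Put $\delta=\tilde\theta-\theta$ and $h=\kappa(\La^{2\tilde\alpha}-\La^{2\alpha})\theta$. Then, for $t\in[t_1,t_2]$,
\[
\|\delta(t)\|_2^2\le\|\delta(t_1)\|_2^2+2\int_{t_1}^t\big(\|\nabla\theta\|_\infty\|\delta\|_2^2+\|h\|_2\|\delta\|_2\big)ds.
\]
\end{lemm}

The Dirichlet heat kernel $H$ is symmetric and satisfies
\[
|\nabla_x^kH(s,x,y)|\le Cs^{-1-k/2}e^{-|x-y|^2/(Cs)},\qquad k=0,1,2,\quad s>0.
\]
For $s\le1$ this is classical \cite[Chapter IV, \S16]{LSU}, and for $s\ge1$ it follows from the eigenfunction expansion. Define $e^{s\Delta}\dv F=-\int_\Omega\nabla_yH(s,\cdot,y)\cdot F(y)\,dy$. Since $H$ vanishes on the boundary, this has its usual meaning when $F,\dv F\in L^2$. The semigroup is a contraction in every $L^p$, and for $1\le p\le q\le\infty$ and $k\le2$,
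\begin{equation}\label{heat}
\|\nabla^ke^{s\Delta}f\|_q\le Cs^{-\frac k2-\frac1p+\frac1q}\|f\|_p,\qquad \|e^{s\Delta}\dv F\|_q\le Cs^{-\frac12-\frac1p+\frac1q}\|F\|_p.
\end{equation}

For $r>0$ and $j\in\mathbb Z$ we set
\[
P_r=e^{r^2\Delta},\qquad Q_r=1-P_r,\qquad r_j=2^{j/2}r.
\]
Because $P_{r_j}-P_{r_{j+1}}=P_{r_j}Q_{r_j}$, we have in $L^2$
\begin{equation}\label{tele}
P_rf=\sum_{j\ge0}P_{r_j}Q_{r_j}f,\qquad Q_rf=\sum_{j<0}P_{r_j}Q_{r_j}f.
\end{equation}
For $p\in\{2,\infty\}$ define
\begin{gather*}
G_{r,p}(f)=\sum_{j\ge0}r_j^{-1-2/p}\|Q_{r_j}f\|_p,\qquad G(f)=\sup_{r>0}G_{r,\infty}(f),\\
N_{r,2}(f)=\|Q_rf\|_2,\qquad N_{r,\infty}(f)=\sum_{j\in\mathbb Z}\min(1,2^{-j})\|Q_{r_j}f\|_\infty.
\end{gather*}
The first quantity controls the gradient at scales above $r$, and $N_{r,q}$ controls the oscillation at the scale $r$.

\begin{lemm}\label{lem:GN}
Let $f\in L^2$, $p,q\in\{2,\infty\}$, $s\ge0$ and $g=e^{s\Delta}P_rf$. Then
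\begin{align}
\|\nabla g\|_\infty+\|\nabla\Rp g\|_\infty+r^{-1-2/p}\|Q_rf\|_p&\le CG_{r,p}(f),\label{G}\\
r^2\|\nabla^2g\|_q+r^2\|\Delta\Rp g\|_q+\|Q_rf\|_q+\|\Rp Q_rf\|_q&\le CN_{r,q}(f).\label{N}
\end{align}
\end{lemm}

\begin{proof}
From \eqref{heat} and $\La^{-1}=\pi^{-1/2}\int_0^\infty\tau^{-1/2}e^{\tau\Delta}d\tau$ we get
\[
\|\nabla\Rp P_\rho\phi\|_\infty\le C\|\phi\|_p\int_0^\infty\tau^{-\frac12}(\tau+\rho^2)^{-1-\frac1p}d\tau\le C\rho^{-1-2/p}\|\phi\|_p,
\]
and similarly $\|\Delta\Rp P_\rho\phi\|_\infty\le C\|\phi\|_\infty\int_0^\infty\tau^{-1/2}(\tau+\rho^2)^{-3/2}d\tau\le C\rho^{-2}\|\phi\|_\infty$. By \eqref{heat}, $\nabla P_\rho\phi$ and $\nabla^2P_\rho\phi$ obey the same two bounds. Take $\rho=r_j$ and $\phi=e^{s\Delta}Q_{r_j}f$, and sum using \eqref{tele}. This gives \eqref{G} and
\begin{equation}\label{second}
\|\nabla^2g\|_\infty+\|\Delta\Rp g\|_\infty\le C\sum_{j\ge0}r_j^{-2}\|Q_{r_j}f\|_\infty.
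\end{equation}
Next, $\Rp Q_rf=-\int_0^{r^2}\Delta\Rp e^{\tau\Delta}f\,d\tau$. On each interval $[r_k^2,r_{k+1}^2]$, $k<0$, we apply \eqref{second} at the scale $r_k$, and find
\[
\|\Rp Q_rf\|_\infty\le C\sum_{k<0}\sum_{j\ge k}2^{k-j}\|Q_{r_j}f\|_\infty\le CN_{r,\infty}(f).
\]
This proves \eqref{N} for $q=\infty$. For $q=2$, use $\|\nabla^2g\|_2\le C\|\Delta g\|_2$, $\|\Delta\Rp g\|_2=\|\Delta g\|_2$, and the inequality $xe^{-x}\le1-e^{-x}$.
\end{proof}

Letting $r\to0$ in \eqref{G} gives
\begin{equation}\label{lip}
\|\nabla f\|_\infty+\|\nabla\Rp f\|_\infty\le CG(f).
\end{equation}
We also have
\begin{equation}\label{Gfinite}
\|Q_rf\|_\infty\le C\|Q_rf\|_{1+\frac\alpha2,D}\le C\min(1,r^{1+\frac\alpha2})\|f\|_{2+\alpha,D},
\end{equation}
so that $G(f)\le C(\alpha)\|f\|_{2+\alpha,D}$.

For $0<a\le b$, let $\cM(a,b)$ be the set of positive functions $\omega$ on $(0,\infty)$ such that $r^{-a}\omega(r)$ is nondecreasing and $r^{-b}\omega(r)$ is nonincreasing. If $\omega\in\cM(a,b)$ and $\|Q_\rho f\|_\infty\le\omega(\rho)$ for all $\rho$, then summing geometric series gives
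\begin{equation}\label{geom}
G_{r,\infty}(f)\le C\frac{\omega(r)}r\quad\text{if }b<1,\qquad N_{r,\infty}(f)\le C\omega(r)\quad\text{if }b<2,
\end{equation}
with $C=C(a,b)$. Such bounds on $Q_rf$ are equivalent to ordinary moduli of continuity, as we show in Appendix 1.

\begin{lemm}\label{lem:mod}
Let $\omega\in\cM(a,b)$ with $b<1$, and let $\gamma\in(0,1)$.

(i) If $f\in C_0(\Ob)$ and $|f(x)-f(y)|\le\omega(|x-y|)$, then $\|Q_rf\|_\infty\le5\omega(r)$ for all $r$.

(ii) If $f\in L^2$ and $\|Q_rf\|_\infty\le\omega(r)$ for all $r$, then $f\in C_0(\Ob)$ and $|f(x)-f(y)|\le C(b)\,\omega(|x-y|)$.

(iii) If $\|Q_rf\|_2\le Er^{1+\gamma}$ for all $r$, then $\|Q_rf\|_\infty\le C(\gamma)Er^\gamma$ and $[f]_\gamma\le C(\gamma)E$. This applies to $f\in D(\La^{1+\gamma})$, with $E=\|f\|_{1+\gamma,D}$.
\end{lemm}

\section{Proof of Theorem \ref{main1}}\label{sec:1}

\subsection{Technical lemmas}
For a divergence-free field $v\in L^2$ and $g\in L^2$, put
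\[
[P_r,v\cdot\nabla]g=P_r\dv(vg)-v\cdot\nabla P_rg,\qquad \cC_r(f)=[P_r,\Rp f\cdot\nabla]f.
\]
A strong solution satisfies
\begin{equation}\label{eqQ}
(\partial_t+u\cdot\nabla+\kappa\La^{2\alpha})Q_r\theta=\cC_r(\theta).
\end{equation}
All three theorems rest on the next estimate.

\begin{lemm}\label{lem:comm}
For $f\in L^2$, $r>0$ and $p,q\in\{2,\infty\}$,
\begin{equation}\label{comm}
\|\cC_r(f)\|_q\le C\,G_{r,p}(f)\,N_{r,q}(f),
\end{equation}
where $C$ depends only on $\Omega$.
\end{lemm}

\begin{proof}
Write $f=f_1+f_2$ with $f_1=P_rf$ and $f_2=Q_rf$, and let $v=\Rp f_1$ and $z=\Rp f_2$. We abbreviate $G=G_{r,p}(f)$ and $N=N_{r,q}(f)$.

The field $v$ is smooth on $\Ob$, divergence-free, and tangent to $\partial\Omega$. Let $g\in L^2$ and $g_s=e^{s\Delta}g$. For $s>0$ the function $g_s$ is smooth and vanishes on $\partial\Omega$. Hence $v\cdot\nabla g_s$ vanishes there too, and it belongs to $D(\La^2)$. We may therefore differentiate $e^{(r^2-s)\Delta}(v\cdot\nabla g_s)$ in $s\in(0,r^2)$ without boundary terms. Its limits at $s=0$ and $s=r^2$ are $P_r\dv(vg)$ and $v\cdot\nabla P_rg$. Thus
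\begin{equation}\label{duhamel}
[P_r,v\cdot\nabla]g=\int_0^{r^2}e^{(r^2-s)\Delta}E_s\,ds,\qquad E_s=\Delta(v\cdot\nabla g_s)-v\cdot\nabla\Delta g_s.
\end{equation}
Since $\dv v=0$, there are two expressions for $E_s$:
\[
E_s=\Delta v\cdot\nabla g_s+2\sum_{i,k}\partial_iv_k\,\partial_i\partial_kg_s=\dv\big((\nabla v+\nabla v^T)\nabla g_s\big).
\]
For $g=f_1$ we use the first one, together with Lemma \ref{lem:GN}:
\[
\|[P_r,v\cdot\nabla]f_1\|_q\le Cr^2\sup_{s\ge0}\big(\|\Delta v\|_q\|\nabla e^{s\Delta}f_1\|_\infty+\|\nabla v\|_\infty\|\nabla^2e^{s\Delta}f_1\|_q\big)\le CGN.
\]
For $g=f_2$ we use the second one, together with \eqref{heat}:
\[
\|[P_r,v\cdot\nabla]f_2\|_q\le C\|\nabla v\|_\infty\|f_2\|_q\int_0^{r^2}(r^2-s)^{-\frac12}s^{-\frac12}ds\le CGN.
\]
The terms containing $z$ need no cancellation. First,
\[
\|[P_r,z\cdot\nabla]f_1\|_q\le\|z\|_q\big(\|\nabla f_1\|_\infty+\|\nabla P_rf_1\|_\infty\big)\le CGN.
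\]
Second, $zf_2\in L^m$ with $\frac1m=\frac1p+\frac1q\le1$, so \eqref{heat} gives
\[
\|P_r\dv(zf_2)\|_q+\|z\cdot\nabla P_rf_2\|_q\le Cr^{-1-2/p}\|z\|_q\|f_2\|_p\le CGN.
\]
Adding the four bounds proves \eqref{comm}.
\end{proof}

\begin{lemm}\label{lem:en}
Let $\theta$ be a Leray--Hopf solution and $t'$ a good time. For $t\ge t'$, $r>0$ and $p\in\{2,\infty\}$, the quantity
\[
J_r=\|Q_r\theta(t)\|_2^2-\|Q_r\theta(t')\|_2^2+2\kappa\int_{t'}^t\|\La^\alpha Q_r\theta\|_2^2\,ds
\]
satisfies
\begin{equation}\label{enQ}
J_r\le C\int_{t'}^tG_{r,p}(\theta)\,\|Q_r\theta\|_2^2\,ds.
\end{equation}
For strong solutions the same bound holds for $|J_r|$.
\end{lemm}

\begin{proof}
Let $m=1-Q_r^2=P_r+P_rQ_r$. Its eigenvalues decay exponentially in $\lambda_j$, so \eqref{weak} allows us to differentiate $(\theta,m\theta)$ term by term:
\[
\frac d{dt}(\theta,m\theta)=2(\theta u,\nabla m\theta)-2\kappa(\La^\alpha\theta,m\La^\alpha\theta).
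\]
Integrating and subtracting from \eqref{energy} gives $J_r\le-2\int_{t'}^t(\theta u,\nabla m\theta)\,ds$, with equality for strong solutions. Now
\[
-(\theta u,\nabla P_rQ_r\theta)=(P_r\dv(u\theta),Q_r\theta),\qquad -(\theta u,\nabla P_r\theta)=-(u\cdot\nabla P_r\theta,Q_r\theta),
\]
where the second identity uses $\int_\Omega u\cdot\nabla(P_r\theta)^2dx=0$. Hence $-(\theta u,\nabla m\theta)=(\cC_r(\theta),Q_r\theta)$, and we apply \eqref{comm} with $q=2$.
\end{proof}

\begin{lemm}\label{lem:H2}
Let $\theta$ be a strong solution, $A=\|\theta\|_{2,D}$ and $B=\|\theta\|_{2+\alpha,D}$. Then $A^2$ is absolutely continuous, $\theta$ is continuous in $D(\La^2)$, and
\begin{equation}\label{H2}
\frac d{dt}A^2+2\kappa B^2\le CG(\theta)A^2.
\end{equation}
For $t>t'$,
\begin{equation}\label{H2smooth}
A(t)\le\|\theta(t')\|_2\,\big(\alpha\kappa(t-t')\big)^{-1/\alpha}\exp\Big(C\int_{t'}^tG(\theta)\,ds\Big).
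\end{equation}
\end{lemm}

\begin{proof}
As $r\downarrow0$, $r^{-2}\|Q_rf\|_2$ increases to $\|\La^2f\|_2$. Dividing the bound for $|J_r|$, with $p=\infty$, by $r^4$ and passing to the limit, we obtain
\[
\Big|A^2(t)-A^2(t')+2\kappa\int_{t'}^tB^2ds\Big|\le C\int_{t'}^tG(\theta)A^2ds.
\]
The integrands are in $L^1$, by \eqref{Gfinite}. This proves the first assertions, since weak continuity and continuity of the norm give strong continuity.

Let $E=\|\theta(t')\|_2$. Interpolation gives $B^2\ge E^{-\alpha}A^{2+\alpha}$ after the time $t'$. So $y=A^2\exp(-C\int_{t'}^tG(\theta)ds)$ satisfies $y'\le-2\kappa E^{-\alpha}y^{1+\alpha/2}$, and \eqref{H2smooth} follows.
\end{proof}

\subsection{A maximum principle}
The next proposition shows that a modulus of continuity is preserved, and that it gains a factor $r/\ell(t)$ below a growing scale $\ell(t)$.

\begin{prop}\label{prop:max}
Let $0<a\le b<1$. There are positive constants $\eps_*,c_0,c_1,C$, depending only on $a,b,\Omega$, such that the following holds. Let $\omega\in\cM(a,b)$ and $K\ge0$ satisfy
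\begin{equation}\label{hyp}
\omega(r)\le\eps_*\alpha\kappa\,r^{1-2\alpha}+Kr\qquad\text{for all }r>0.
\end{equation}
Let $\theta$ be a strong solution on $[0,T]$, with $KT\le c_1$ and $\|Q_r\theta_0\|_\infty\le\omega(r)$ for all $r$. Then, for $0<t\le T$ and $r>0$,
\begin{gather}
\|Q_r\theta(t)\|_\infty\le2\omega(r)\frac r{r+\ell(t)},\qquad \ell(t)=(c_0\alpha\kappa t)^{\frac1{2\alpha}},\label{barrier}\\
G(\theta(t))+\|\nabla\theta(t)\|_\infty+\|\nabla u(t)\|_\infty\le\frac a{8t}+CK.\label{grad}
\end{gather}
\end{prop}

\begin{proof}
{\bf Step 1.} The comparison function. Fix $\eta\in(0,1)$ and set
\[
W(r,t)=\omega(r)\Big(\eta+\frac r{r+\ell(t)}\Big),\qquad Z(t;r,x)=\frac{Q_r\theta(x,t)}{W(r,t)}.
\]
Whatever the value of $c_0$, we have $W(\cdot,t)\in\cM(a,b+1)$ and $\eta\omega\le W\le2\omega$. Since $\dot\ell=\frac12c_0\kappa\ell^{1-2\alpha}$ and $2\alpha\le1$,
\begin{equation}\label{Wt}
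-\frac{\partial_tW}W\le\frac{\dot\ell}{r+\ell}\le\frac12c_0\kappa r^{-2\alpha}.
\end{equation}

Take $b'\in(b,1)$. As $\theta$ is bounded in $D(\La^2)$, Lemma \ref{lem:mod} bounds $\|Q_r\theta(t)\|_\infty$ by a multiple of $\min(1,r^{b'})$, uniformly in $t$. On the other hand $\omega(r)\ge\omega(1)\min(r^a,r^b)$. So there are $0<r_-<r_+$ such that $|Z|\le1$ for $r\notin[r_-,r_+]$ and all $t\in[0,T]$. Let
\[
F(t)=\max\big\{|Z(t;r,x)|:\ r\in[r_-,r_+],\ x\in\Ob\big\}.
\]
Then $F(0)\le1$. Because $\partial_t\theta\in L^2_tC(\Ob)$, the map $t\mapsto Z(t)\in C([r_-,r_+]\times\Ob)$ is absolutely continuous and almost everywhere differentiable. The same is true of $F$.

Fix a time $t$ at which both derivatives exist, $\theta(t)\in D(\La^{2+\alpha})$, equation \eqref{eqQ} holds in $C(\Ob)$, and $1\le F(t)\le2$. Let $(r,x_0)$ be a point where the maximum is attained. Choose the sign in $w=\pm Q_r\theta(t)$ so that
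\[
w(x_0)=\|w\|_\infty=FW(r).
\]
Since $\pm Z(\cdot\,;r,x_0)$ touches $F$ from below at $t$, we have $F'=\pm\partial_tZ(t;r,x_0)$. Also $x_0\in\Omega$ and $w\in C^1(\Ob)$, so $\nabla w(x_0)=0$. Finally, $\|Q_\rho\theta(t)\|_\infty\le FW(\rho)\le4\omega(\rho)$ for every $\rho>0$. By \eqref{geom} and \eqref{comm},
\begin{equation}\label{atmax}
N_{\rho,\infty}(\theta)\le CFW(\rho)\quad\text{for all }\rho,\qquad \|\cC_r(\theta)\|_\infty\le C\frac{\omega(r)}rFW(r).
\end{equation}

{\bf Step 2.} The dissipation. For $s\ge r^2$ we write $e^{s\Delta}Q_r\theta=-\int_0^{r^2}\Delta e^{(s+\tau)\Delta}\theta\,d\tau$ and use \eqref{N} at the scale $\sqrt s$. With \eqref{atmax} this gives
\[
\|e^{s\Delta}w\|_\infty\le C\frac{r^2}sFW(\sqrt s)\le C\Big(\frac r{\sqrt s}\Big)^{1-b}w(x_0).
\]
Hence there is $\mu=\mu(a,b,\Omega)\ge1$ such that $\|e^{s\Delta}w\|_\infty\le\frac12w(x_0)$ for $s\ge(\mu r)^2$. By \eqref{Gfinite}, the integral in
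\[
\La^{2\alpha}w=\frac\alpha{\Gamma(1-\alpha)}\int_0^\infty(w-e^{s\Delta}w)\,s^{-1-\alpha}ds
\]
converges in $C(\Ob)$. Its integrand is nonnegative at $x_0$. Keeping only $s\ge(\mu r)^2$, and using $\Gamma(1-\alpha)<2$ and $2\alpha\le1$, we find
\begin{equation}\label{diss}
\La^{2\alpha}w(x_0)\ge c_0r^{-2\alpha}FW(r),\qquad c_0:=\frac1{4\mu}.
\end{equation}
This fixes $c_0$.

{\bf Step 3.} Conclusion. We evaluate \eqref{eqQ} at $x_0$ and insert \eqref{hyp}, \eqref{Wt}, \eqref{atmax} and \eqref{diss}:
\[
F'\le F\Big(-c_0\kappa r^{-2\alpha}+C\eps_*\kappa r^{-2\alpha}+CK+\frac12c_0\kappa r^{-2\alpha}\Big).
\]
If $C\eps_*\le c_0/2$, then $F'\le CKF$ at almost every time at which $1\le F\le2$. Choosing $c_1$ with $e^{Cc_1}<2$, we get $F\le2$ on $[0,T]$. Letting $\eta\to0$ proves \eqref{barrier}.

To obtain \eqref{grad}, we sum separately over $r_j\le\ell$, using $a>0$, and over $r_j>\ell$, using $b<1$:
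\[
G(\theta(t))\le\sup_{r>0}\sum_{j\in\mathbb Z}\frac{2\omega(r_j)}{r_j+\ell}\le C\frac{\omega(\ell)}\ell\le C\Big(\frac{\eps_*}{c_0t}+K\Big).
\]
The constant here does not depend on $\eps_*$. In view of \eqref{lip}, a further decrease of $\eps_*$ yields \eqref{grad}.
\end{proof}

\subsection{Uniqueness}
The bound \eqref{grad} is not integrable at $t=0$. It is the small coefficient of $1/t$ that gives uniqueness.

\begin{prop}\label{prop:uniq}
Let $a\in(0,1)$ and $\theta_0\in C_0(\Ob)\cap C^a(\Ob)$. Let $\theta$ be a Leray--Hopf solution with datum $\theta_0$ which is regular on $(0,T]$ and satisfies $\|\nabla\theta(t)\|_\infty\le\frac a{8t}+K'$ for some constant $K'$. If $\tilde\theta$ is a Leray--Hopf solution with $d:=\|\tilde\theta_0-\theta_0\|_2\le1$, then $\|\tilde\theta(t)-\theta(t)\|_2\le Cd^{1/2}$ on $[0,T]$, with $C$ independent of $\tilde\theta$.
\end{prop}

\begin{proof}
In this proof constants may depend on $\theta_0,a,\alpha,\kappa,K',T$. The energy inequality from time $0$ implies
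\[
\|\tilde\theta(t)-\theta_0\|_2^2\le d^2+2(\tilde\theta_0-\tilde\theta(t),Q_r\theta_0)+2(\tilde\theta_0-\tilde\theta(t),P_r\theta_0).
\]
Let $r\le1$. The middle term is at most $Cr^a$, by Lemma \ref{lem:mod}(i). By \eqref{weak}, the last term is at most
\[
Ct\big(\|\nabla P_r\theta_0\|_\infty+\|\La^{2\alpha}P_r\theta_0\|_2\big)\le Ct/r.
\]
We take $r=\sqrt t$, and apply the resulting bound to both $\tilde\theta$ and $\theta$. For $\delta=\tilde\theta-\theta$ this gives
\begin{equation}\label{short}
\|\delta(t)\|_2\le d+Ct^{a/4},\qquad t\le\min(1,T).
\end{equation}
If $t'\in(0,\min(1,T)]$ is a good time for $\tilde\theta$, then Lemma \ref{lem:ws} and Gr\"onwall's inequality give
\[
\|\delta(t)\|_2\le C(t')^{-a/8}\big(d+(t')^{a/4}\big),\qquad t'\le t\le T.
\]
When $d=0$, let $t'\to0$. When $d>0$, use \eqref{short} for $t\le d^{4/a}$, and for larger $t$ choose $t'$ between $\frac12d^{4/a}$ and $d^{4/a}$.
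\end{proof}

\subsection{Local existence}

\begin{prop}\label{prop:ex}
Let $a,b,\omega,K$ be as in Proposition \ref{prop:max}, and let $0<T<\infty$ with $KT\le c_1$. Suppose that $\theta_0\in L^2$ and $\|Q_r\theta_0\|_\infty\le\omega(r)$ for all $r$. Then there is a unique Leray--Hopf solution on $[0,T]$ with datum $\theta_0$. It is continuous on $[0,T]\times\Ob$ and regular on $(0,T]$. It satisfies \eqref{barrier}, \eqref{grad} and
\begin{equation}\label{H2rate}
\|\theta(t)\|_{2,D}\le C(a,b,\Omega)\,(\alpha\kappa t/2)^{-1/\alpha}\|\theta_0\|_2.
\end{equation}
If $\theta_0\in D(\La^2)$, it is strong on $[0,T]$.
\end{prop}

\begin{proof}
Assume first that $\theta_0\in D(\La^2)$. By \cite[Theorem 1.1]{CN}, there is a strong solution on a maximal interval $[0,T_{\max})$, and $\|\theta(t)\|_{2,D}$ is unbounded near $T_{\max}$ if $T_{\max}$ is finite. If $T_{\max}\le T$, then \eqref{grad} bounds $G(\theta)$ near $T_{\max}$, and \eqref{H2} gives a contradiction. So the solution is strong on $[0,T]$. Since \eqref{grad} gives $\int_{t/2}^tG(\theta)ds\le C$, estimate \eqref{H2rate} follows from \eqref{H2smooth}.

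For general $\theta_0$, let $\theta^n$ be the solution with datum $P_{1/n}\theta_0$. These data satisfy the hypothesis with the same $\omega$, because $P_{1/n}$ commutes with $Q_r$ and is a contraction in $L^\infty$. By \eqref{barrier} and Lemma \ref{lem:mod}(ii), the $\theta^n(t)$ are bounded in $C^a(\Ob)$, uniformly in $n$ and $t$. By \eqref{weak}, each coefficient $(\theta^n(t),w_j)$ is Lipschitz in $t$, uniformly in $n$. Hence a subsequence converges in $C([0,T]\times\Ob)$.

The limit $\theta$ satisfies \eqref{weak}, and it satisfies \eqref{energy} for every $t'$. The bounds \eqref{barrier}, \eqref{grad} and \eqref{H2rate} pass to the limit. By \eqref{H2}, the $\theta^n$ are also bounded in $L^2([t_0,T];D(\La^{2+\alpha}))$ for each $t_0>0$, so $\theta$ is regular on $(0,T]$. Uniqueness follows from Proposition \ref{prop:uniq}.
\end{proof}

We now prove part 1 of Theorem \ref{main1}. Take $a=1-2\alpha$, $b=1-\alpha$ and
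\[
\omega(r)=5\big(\eps_0\kappa r^{1-2\alpha}+Mr^{1-\alpha}\big)\in\cM(a,b).
\]
By Lemma \ref{lem:mod}(i), $\|Q_r\theta_0\|_\infty\le\omega(r)$. Young's inequality gives
\begin{equation}\label{young}
\omega(r)\le10\eps_0\kappa r^{1-2\alpha}+Kr,\qquad K=\frac{5M^2}{4\eps_0\kappa}.
\end{equation}
So \eqref{hyp} holds if $10\eps_0\le\eps_*\alpha$, and $KT\le c_1$ if $c$ is small enough. Part 1 now follows from Propositions \ref{prop:ex} and \ref{prop:uniq} and Lemma \ref{lem:mod}(ii). The first bound in \eqref{smoothing} uses $K\le c_1/t$.

\subsection{Global existence and Sobolev data}
For part 2 we may assume $\theta_0\ne0$. We take $\omega(r)=5[\theta_0]_{1-2\alpha}r^{1-2\alpha}$ and $K=0$. Then $T$ is arbitrary, and the H\"older bound follows from \eqref{barrier} and Lemma \ref{lem:mod}(ii).

For part 3, let $s=2-2\alpha$ and $\theta_0\in D(\La^s)$. Lemma \ref{lem:mod}(iii) gives $[f]_{1-2\alpha}\le C\|f\|_{s,D}$, which settles the claim about small data. In general, $\|Q_\rho\theta_0\|_{s,D}\to0$ as $\rho\to0$. So \eqref{data} holds with $M=[P_\rho\theta_0]_{1-\alpha}$ for $\rho$ small.

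It remains to show that the Sobolev regularity persists. By the eigenfunction expansion,
\[
\int_0^\infty\|Q_rf\|_2^2\,r^{-1-2\sigma}dr=k_\sigma\|f\|_{\sigma,D}^2,\qquad 0<\sigma<2,
\]
with $0<k_\sigma<\infty$. For the approximations $\theta^n$ above, \eqref{barrier}, \eqref{geom} and \eqref{young} give $G_{r,\infty}(\theta^n)\le C(\eps_0\kappa r^{-2\alpha}+K)$. We integrate \eqref{enQ} against $r^{-1-2s}dr$. Since $s+\alpha<2$, the result is
\[
\|\theta^n(t)\|_{s,D}^2+2\kappa\int_0^t\|\theta^n\|_{s+\alpha,D}^2\le\|\theta_0\|_{s,D}^2+C\int_0^t\big(\eps_0\kappa\|\theta^n\|_{s+\alpha,D}^2+K\|\theta^n\|_{s,D}^2\big).
\]
Here $C$ is independent of $\eps_0$, and we require $C\eps_0\le1$. Gr\"onwall's inequality and lower semicontinuity yield
\[
\|\theta(t)\|_{s,D}^2+\kappa\int_0^t\|\theta\|_{s+\alpha,D}^2\le e^{CKt}\|\theta_0\|_{s,D}^2.
\]
Together with weak continuity, this gives continuity in $D(\La^s)$ at $t=0$. Continuity for $t>0$, and the case $s=2$, follow from Proposition \ref{prop:ex} and Lemma \ref{lem:H2}. Theorem \ref{main1} is proved.

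\section{Proof of Theorem \ref{main2}}\label{sec:2}

We use the following form of Gr\"onwall's lemma. Let $Y$ be bounded and lower semicontinuous on $(t_0,\infty)$, with $Y\le Y_*$ and $Y_*\ge0$. Suppose that $Y(t)+\nu\int_{t'}^tY\le Y(t')$ for almost every $t'$ and all $t\ge t'$. Then
\begin{equation}\label{gron}
Y(t)\le Y_*e^{-\nu(t-t_0)},\qquad t>t_0.
\end{equation}
Indeed, $Y'+\nu Y\le0$ in distributions. This gives \eqref{gron} almost everywhere, and semicontinuity gives it everywhere.

\begin{prop}\label{prop:cascade}
Let $\sigma\in[2-2\alpha,2)$. There are $\eps_1,C>0$, depending only on $\sigma$ and $\Omega$, such that the following holds. Let $\theta$ be a global Leray--Hopf solution, and let $E,\rho>0$ satisfy
\[
\|\theta_0\|_2\le E\le\eps_1\kappa\rho^{2-2\alpha}.
\]
Then
\[
\|Q_r\theta(t)\|_2\le E(r/\rho)^\sigma\qquad\text{for all }r>0\text{ and }t\ge\frac{C\rho^{2\alpha}}{\alpha\kappa}.
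\]
\end{prop}

\begin{proof}
Put $\phi(r)=E(r/\rho)^\sigma$ and $\rho_n=2^{-n}\rho$. Fix $\mu\ge2$ with $4\mu^{2\sigma-4}\le\frac14$, and define
\[
t_0=0,\qquad t_{n+1}=t_n+2\mu\kappa^{-1}\rho_n^{2\alpha}.
\]
Then $\sup_nt_n\le C\rho^{2\alpha}/(\alpha\kappa)$. So it suffices to prove, by induction on $n$, that
\begin{equation}\label{Hn}
\|Q_r\theta(t)\|_2\le\phi(r)\qquad\text{for }r\ge\rho_n,\ t\ge t_n.
\end{equation}
The case $n=0$ follows from \eqref{energy}. Assume \eqref{Hn}, fix $r\in[\rho_{n+1},\rho_n]$, and consider times $t\ge t_n$.

{\bf Step 1.} The flux. The norm $\|Q_{r'}\theta\|_2$ is nondecreasing in $r'$. Thus \eqref{Hn} implies $\|Q_{r'}\theta\|_2\le4\phi(r')$ for all $r'\ge r$. Using $\sigma<2$, then $\sigma\ge2-2\alpha$ and $r\le\rho$, we obtain
\begin{equation}\label{flux}
G_{r,2}(\theta)\le Cr^{-2}\phi(r)\le C\eps_1\kappa r^{-2\alpha}(r/\rho)^{\sigma-2+2\alpha}\le C\eps_1\kappa r^{-2\alpha}.
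\end{equation}
No information on scales below $r$ has been used.

{\bf Step 2.} The dissipation. If $\lambda_j\le(\mu r)^{-2}$, then
\[
1-e^{-r^2\lambda_j}\le r^2\lambda_j\le2\mu^{-2}\big(1-e^{-(\mu r)^2\lambda_j}\big).
\]
On the other modes $\lambda_j^\alpha\ge(\mu r)^{-2\alpha}$. Since $\mu r\ge\rho_n$, we may use \eqref{Hn} at the scale $\mu r$, and we get
\begin{equation}\label{coer}
\begin{aligned}
\|\La^\alpha Q_r\theta\|_2^2&\ge(\mu r)^{-2\alpha}\big(\|Q_r\theta\|_2^2-4\mu^{-4}\|Q_{\mu r}\theta\|_2^2\big)\\
&\ge(\mu r)^{-2\alpha}\big(\|Q_r\theta\|_2^2-\tfrac14\phi(r)^2\big).
\end{aligned}
\end{equation}

{\bf Step 3.} Conclusion. Let $X=\|Q_r\theta\|_2^2/\phi(r)^2\le16$ and $\nu=2\kappa(\mu r)^{-2\alpha}$. Note that $\nu\ge2\kappa\mu^{-1}r^{-2\alpha}$. We insert \eqref{flux} and \eqref{coer} in \eqref{enQ}, with $p=2$. For good times $t'\ge t_n$ and all $t\ge t'$,
\[
X(t)+\nu\int_{t'}^t\big(X-\tfrac14\big)ds\le X(t')+16C\eps_1\kappa r^{-2\alpha}(t-t').
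\]
Choose $\eps_1$ so that $16C\eps_1\le1/(2\mu)$. The last term is then at most $\frac14\nu(t-t')$. So \eqref{gron} applies to $Y=X-\frac12$, which is lower semicontinuous because $\theta$ is weakly continuous. For $t\ge t_{n+1}$ we have $\nu(t-t_n)\ge4$, and therefore $X(t)\le\frac12+16e^{-4}<1$. This proves \eqref{Hn} for $n+1$.
\end{proof}

We can now prove Theorem \ref{main2}. Let $\alpha<\frac12$ and $E=\|\theta_0\|_2>0$. We apply Proposition \ref{prop:cascade} with $\sigma=2-2\alpha$ and with $\rho$ defined by $E=\eps_2\kappa\rho^{2-2\alpha}$, where $\eps_2\le\eps_1$ is to be chosen. It gives
\[
\|Q_r\theta(t)\|_2\le\eps_2\kappa r^{2-2\alpha}\qquad\text{for all }r>0,\quad t\ge T_1:=C\kappa^{-1}(E/\kappa)^{\frac\alpha{1-\alpha}}.
\]
By Lemma \ref{lem:mod}, $\theta(t)\in C_0(\Ob)$ and $[\theta(t)]_{1-2\alpha}\le C\eps_2\kappa$ for $t\ge T_1$. We fix $\eps_2$ so that this is at most $\eps_0\kappa$. Now apply Theorem \ref{main1}, with $M=0$, starting from good times $t'\downarrow T_1$. Its uniqueness statement shows that $\theta$ is regular on $(T_1,\infty)$, and \eqref{smoothing} bounds the gradients by $C/(t-T_1)$.

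If $E\le\kappa$, then $T_1\le T_*$ and we are done. If $E>\kappa$, we use the decay $\|\theta(t)\|_2\le Ee^{-\kappa\lambda_1^\alpha t}$, which follows from \eqref{energy} and \eqref{gron}. There is thus a good time
\[
t'\le\kappa^{-1}\big(1+\lambda_1^{-\alpha}\log(E/\kappa)\big)
\]
with $\|\theta(t')\|_2\le\kappa$. Restarting at $t'$ gives the conclusion after the time $t'+C/\kappa\le T_*$.

\section{Proof of Theorem \ref{main3}}\label{sec:3}

This section, and no other, uses global regularity for the critical equation.

\begin{theo}[\cite{CIN}]\label{CIN}
Let $\alpha=\frac12$ and $\kappa>0$. For every $g\in D(\La^2)$, the strong solution of \eqref{SQG} with datum $g$ exists on $[0,T]$ for all $T>0$.
\end{theo}

In \cite{CIN} one has $\kappa=1$, which is a normalization. Theorem 1 of that paper is stated for smoother data. Its extension to H\"older data vanishing on $\partial\Omega$, which include $D(\La^2)$, is proved there as well, and the persistence of $H^2$ regularity is its Theorem 4. See also \cite{AL}.

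Since $\Omega$ is bounded, we may assume $\gamma\le\frac12$. We consider only exponents with $0\le1-2\alpha\le\gamma/2$; in particular $\alpha>\frac14$. All constants below are independent of $\alpha$ in this range.

{\bf Step 1.} A uniform local theory. Given $M>0$, let $a=b=\gamma$ and $\omega(r)=5Mr^\gamma$. Choose $r_M\le1$ with $5Mr_M^{\gamma/2}\le\eps_*\kappa/4$. Considering $r\le r_M$ and $r\ge r_M$ separately, we see that \eqref{hyp} holds with $K=5Mr_M^{\gamma-1}$. Proposition \ref{prop:ex} therefore provides $\tau(M)\in(0,1]$ and $A(M)<\infty$ with the following property.

\begin{itemize}
\item[(U)] Let $t'$ be a good time for a global Leray--Hopf solution $\theta$, with $\theta(t')\in C_0(\Ob)$ and $[\theta(t')]_\gamma\le M$. Then $\theta$ is determined by $\theta(t')$ on $[t',t'+\tau(M)]$, it is regular on $(t',t'+\tau(M)]$, and $\|\theta(t'+\tau(M))\|_{2,D}\le A(M)$. If $\theta(t')\in D(\La^2)$, it is strong on the closed interval.
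\end{itemize}

{\bf Step 2.} Large times. The data under consideration satisfy $\|\theta_0\|_2\le E:=CR$. We apply Proposition \ref{prop:cascade} with $\sigma=\frac32$ and $\rho=\max(1,E/(\eps_1\kappa))$. Together with Lemma \ref{lem:mod}, it yields $T_1$ and $M_1$ such that $\theta(t)\in C_0(\Ob)$ and $[\theta(t)]_\gamma\le M_1$ for all $t\ge T_1$. By (U), each of the corresponding Leray--Hopf solutions is regular on $(T_1,\infty)$.

{\bf Step 3.} Intermediate times. Suppose that the regularity assertion of Theorem \ref{main3} is false. Then there are $\alpha_n\uparrow\frac12$ and Leray--Hopf solutions $\theta^n$, with exponents $\alpha_n$ and with $[\theta^n_0]_\gamma\le R$, which are not regular on $(0,T_1+1]$.

Let $t_0=\tau(R)$. By (U), $\theta^n$ is regular on $(0,t_0]$ and $\theta^n(t_0)$ is bounded in $D(\La^2)$. Along a subsequence, $\theta^n(t_0)$ converges in $D(\La^{1+\gamma})$ to some $g\in D(\La^2)$. Let $\bar\theta$ be the global strong solution of the critical equation with $\bar\theta(t_0)=g$, and put $I=[t_0,T_1+2]$. By dominated convergence, $(\La^{2\alpha_n}-\La)\bar\theta\to0$ in $L^1(I;L^2)$. So Lemma \ref{lem:ws} gives
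\begin{equation}\label{conv}
\sup_{t\in I}\|\theta^n(t)-\bar\theta(t)\|_2\to0.
\end{equation}

Set $M=1+\sup_I[\bar\theta(t)]_\gamma$ and $t_k=t_0+k\tau(M)$. We claim that, whenever $t_k\in I$ and $n$ is large, $\theta^n$ is regular on $(0,t_k]$ and $[\theta^n(t_k)]_\gamma\le M$. For $k=0$ this follows from $D(\La^{1+\gamma})\subset C^\gamma(\Ob)$. Suppose it holds for $k$, and $t_{k+1}\in I$. By (U), $\theta^n$ is strong on $[t_k,t_{k+1}]$ and $\|\theta^n(t_{k+1})\|_{2,D}\le A(M)$. Interpolating with \eqref{conv}, we see that $\theta^n(t_{k+1})\to\bar\theta(t_{k+1})$ in $D(\La^{1+\gamma})$, hence in $C^\gamma(\Ob)$. So the claim holds for $k+1$.

After finitely many steps $t_k\ge T_1+1$, which contradicts the choice of $\theta^n$. This proves regularity on $(0,\infty)$. Uniqueness follows from (U) on $[0,\tau(R)]$, and from Lemma \ref{lem:ws} afterwards.

\section{Appendix 1: Moduli of continuity}

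We prove Lemma \ref{lem:mod}.

(i) Fix $x_0\in\Omega$ and $r>0$. The function
\[
\Phi(x,s)=f(x_0)+\omega(r)\Big(1+\frac{|x-x_0|^2+4s}{r^2}\Big)
\]
solves the heat equation. Since $\omega(\rho)\le\omega(r)(1+\rho^2/r^2)$ for all $\rho$, we have $\Phi(\cdot,s)\ge f$ on $\Ob$. In particular $\Phi\ge0$ on $\partial\Omega$. The maximum principle gives $e^{s\Delta}f\le\Phi(\cdot,s)$, and so $P_rf(x_0)\le f(x_0)+5\omega(r)$. The same argument applies to $-f$.

(ii) The functions $P_rf\in C_0(\Ob)$ converge uniformly to $f$ as $r\to0$, so $f\in C_0(\Ob)$. Extended by zero, $P_rf$ is Lipschitz on $\R^2$ with constant $\|\nabla P_rf\|_\infty$. By \eqref{G} and \eqref{geom}, this constant is at most $C\omega(r)/r$. With $r=|x-y|$ we get
\[
|f(x)-f(y)|\le2\|Q_rf\|_\infty+r\|\nabla P_rf\|_\infty\le C\omega(r).
\]

(iii) By \eqref{tele} and \eqref{heat},
\[
\|Q_rf\|_\infty\le C\sum_{j<0}r_j^{-1}\|Q_{r_j}f\|_2\le CEr^\gamma,
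\]
and (ii) gives the H\"older bound. The last assertion follows from $1-e^{-x}\le x^{(1+\gamma)/2}$.

\section{Appendix 2: Comparison of weak and strong solutions}

We prove Lemma \ref{lem:ws}. The strong solution satisfies $\partial_t\theta+u\cdot\nabla\theta+\kappa\La^{2\tilde\alpha}\theta=h$, and so
\begin{equation}\label{eqstrong}
\|\theta(t)\|_2^2+2\kappa\int_{t_1}^t\|\La^{\tilde\alpha}\theta\|_2^2\,ds=\|\theta(t_1)\|_2^2+2\int_{t_1}^t(h,\theta)\,ds.
\end{equation}
Let $\Pi_m$ be the projection on the first $m$ eigenfunctions. We differentiate the finite sum $(\tilde\theta,\Pi_m\theta)$, using \eqref{weak} for $\tilde\theta$. Now $\Pi_m\theta\to\theta$ in $L^2_tD(\La^{2+\alpha})\subset L^2_tW^{1,\infty}$, and $\Pi_m\partial_t\theta\to\partial_t\theta$ in $L^2_{t,x}$. In the limit,
\[
\frac d{dt}(\tilde\theta,\theta)=(\tilde\theta\,\Rp\delta,\nabla\theta)-2\kappa(\La^{\tilde\alpha}\tilde\theta,\La^{\tilde\alpha}\theta)+(\tilde\theta,h).
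\]
Because $(\theta\,\Rp\delta,\nabla\theta)=0$, the first term on the right equals $(\delta\,\Rp\delta,\nabla\theta)$. We add \eqref{eqstrong} to the energy inequality for $\tilde\theta$, and subtract twice the time integral of the last identity. This gives
\[
\|\delta(t)\|_2^2+2\kappa\int_{t_1}^t\|\La^{\tilde\alpha}\delta\|_2^2\,ds\le\|\delta(t_1)\|_2^2-2\int_{t_1}^t\big[(\delta\,\Rp\delta,\nabla\theta)+(h,\delta)\big]ds.
\]
The lemma follows from $\|\Rp\delta\|_2=\|\delta\|_2$.

\end{document}
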